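\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}

\title{Homology of generalized configuration spaces and homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

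\begin{document}
\maketitle

\begin{abstract}
A generalized configuration space of a closed manifold $M$ is the complement
in $M^n$ of a union of partial diagonals. We prove that, for simply
connected $M$, the mod $p$ Betti numbers of these spaces form a complete
invariant of the $p$-adic homotopy type of $M$, and their rational Betti
numbers form a complete invariant of its complex homotopy type. Their
integral homology groups therefore determine $M$ up to finitely many homotopy
types. Graph configuration spaces retain less: their homology depends
only on the cochain algebra of $M$ and the homotopy class of its product.
As a consequence, the Eastwood--Huggett and Helme-Guizon--Rong
categorifications of the chromatic polynomial agree over the integers.
\end{abstract}

\section{Introduction}

Let $X$ be a finite simplicial complex. Denote by $\Pi_n$ the set of
partitions of $[n]=\{1,\ldots,n\}$, with $\pi\le\rho$ when $\pi$ refines
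$\rho$. An $n$-tuple $x$ has a partition $\ker x$, in which $i$ and $j$
share a block if $x_i=x_j$. For an upward closed subset $U\subset\Pi_n$ put
$$
Z_U=\{x\in X^n \mid \ker x\in U\},\qquad X^U=X^n\setminus Z_U .
$$
The spaces $X^U$ are the \textit{generalized configuration spaces} of
Petersen \cite{Pe}. A simple graph $G$ with vertex set $[n]$ gives an
example: take all partitions in which some block contains an edge. We then
write $Z_G$ and $X^G$. This is the graph configuration space of \cite{EH},
\cite{BS}, and for the complete graph $K_n$ it is the space of $n$ distinct
ordered points. If $X=M$ is a closed oriented $d$-manifold, Lefschetz duality
gives
\begin{equation}\label{duality}
H_{dn-j}(M^U)\simeq H^j(M^n,Z_U)
\end{equation}
with any coefficients. All manifolds below are assumed triangulated.

How much does one have to know about $X$ to compute these groups?
A commutative DG model suffices for rational coefficients. This was shown by
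Bendersky and Gitler \cite{BG} for $K_n$, and by Baranovsky and
Sazdanovi\'c \cite{BS} for all graphs; the latter also expressed the
differentials of the resulting spectral sequence through Massey products.
For smooth projective varieties the rational cohomology ring is enough
\cite{Kr}, \cite{To}. Petersen \cite{Pe} proved that the $E_\infty$-algebra of
cochains suffices for every $U$ and every coefficient ring, and that an
apparently weaker structure, a commutative shuffle algebra, does as well.
Our main result is the converse. The input of these computations can be
recovered from the dimensions of the output.

\begin{theorem}\label{main}
Let $X$ and $X'$ be connected finite simplicial complexes and let $k=\F_p$
or $\Q$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\dim H^j(X^n,Z_U;k)=\dim H^j(X'^n,Z_U;k)$ for all $j$, all $n$
and all upward closed $U\subset\Pi_n$.
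\item[(b)] For $k=\F_p$: the $E_\infty$-algebras $C^*(X;\F_p)$ and
$C^*(X';\F_p)$ are quasi-isomorphic. For $k=\Q$: the commutative DG algebras
$A_{PL}(X)\otimes\C$ and $A_{PL}(X')\otimes\C$ are quasi-isomorphic.
\end{enumerate}
\end{theorem}

\begin{corr}\label{manifolds}
Let $M$ and $M'$ be simply connected closed manifolds.
\begin{enumerate}
\item[(i)] The mod $p$ Betti numbers of $M^U$ and $M'^U$ agree for all $U$ if
and only if the $p$-completions of $M$ and $M'$ are homotopy equivalent.
\item[(ii)] The rational Betti numbers agree for all $U$ if and only if $M$
and $M'$ have the same complex homotopy type.
\item[(iii)] The integral homology groups are isomorphic for all $U$ if and
only if the $p$-completions are equivalent for all $p$. For a given $M$, such
$M'$ fall into finitely many homotopy types.
\end{enumerate}
\end{corr}

\begin{remark}
Mandell \cite{Ma} recovers the $p$-adic homotopy type of a simply connected
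finite complex from its cochains with all their higher operations.
Condition (a) involves only a list of integers, with no products, symmetric
group actions or maps between the spaces. Compactness matters here: by
\cite{Pe}, the Betti numbers of $(M\times\mathbb{R})^U$ depend only on those
of $M$. The extension from $\Q$ to $\C$ is also necessary, as the pair
$S^2\times S^2$, $\C P^2\#\C P^2$ shows.
\end{remark}

\noindent
Our second result explains what is special about graphs. Let $R$ be a
principal ideal domain. A \textit{multiplication} on an $R$-flat associative DG
algebra $\cA$ will mean a morphism $\mu:\cA\otimes\cA\to\cA$ in the homotopy
category of DG algebras. This is the structure map of a strongly homotopy
commutative algebra \cite{Mu}; we impose no axioms and retain no higher
homotopies. The product of a commutative DG algebra is a multiplication.
The normalized cochains $C^*(X;R)$ carry the multiplication
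$$
C^*(X;R)\otimes C^*(X;R)\xleftarrow{\ \sim\ }C^*(X\times X;R)
\longrightarrow C^*(X;R),
$$
given by the diagonal and the dual of the shuffle map, which is a
homomorphism of algebras by \cite{EM}. For commutative $\cA$, the graph
cohomology complex of \cite{HR}, \cite{BS} is
$$
C_{\cA}(G)=\bigoplus_{s\subset E(G)}e_s\cdot\cA^{\otimes l(s)} .
$$
Here $l(s)$ counts the components of the spanning subgraph with edge set $s$,
the symbol $e_s$ has degree $|s|$, and adding an edge between two components
multiplies their factors.

\begin{theorem}\label{graphs}
For every graph $G$, the groups $H^*(X^n,Z_G;R)$ and the spectral sequence of
\cite{BS} from $E_2$ onwards depend only on the isomorphism class of the pair
$(C^*(X;R),\mu)$ in the homotopy category. If this pair is isomorphic to a
flat commutative DG algebra $\cA$ with its own product, both are computed by
$C_{\cA}(G)$.
\end{theorem}

\begin{corr}\label{degeneration}
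Let $X$ be a product of complexes with integral cohomology rings of the form
$\Z[x]/(x^{m+1})$, $\deg x\ge2$, and let $A=H^*(X;\Z)$. For every graph $G$
the spectral sequence degenerates at $E_2$, and
$H^*(X^n,Z_G;\Z)\simeq H^*(C_A(G))$ with respect to the total grading.
\end{corr}

\noindent
For $X=\C P^m$ the two sides are, up to regrading, the categorifications of
the chromatic polynomial due to Eastwood and Huggett \cite{EH} and to
Helme-Guizon and Rong \cite{HR}. Khovanov conjectured that a spectral sequence
relates them, and \cite{BS} constructed it and proved its degeneration in
characteristic zero. By the corollary the two theories have the same torsion
too.

\begin{example}
Let $M$ be the Thom space of the rank $4$ bundle over $S^4$ with Euler number
$1$ and Pontryagin number $6$. It is a closed PL manifold with the cohomology
ring of $\mathbb{H}P^2$, see \cite{EK}. The mod $3$ operation $P^1$ vanishes on
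$H^4(M)$ but not on $H^4(\mathbb{H}P^2)$. So all graph configuration spaces of
these two manifolds have the same integral homology, while some generalized
configuration spaces have different mod $3$ Betti numbers. We do not know
whether graphs suffice in Theorem \ref{main} when $k=\Q$.
\end{example}

\bigskip
\noindent
The main step towards Theorem \ref{main} is Proposition \ref{ranks} in
Section 2. It says that the numbers in (a) determine the rank of every
natural map between complexes built from the powers of $X$. In Section 3 we
use these ranks to produce an equivalence. In characteristic $p$ we count
maps to finite test objects, an idea due to Lov\'asz \cite{Lo} for finite
structures. The closest precedent for the argument in characteristic zero is
Podkorytov's theorem \cite{Po} that a finite-dimensional commutative algebra
over an algebraically closed field is determined by the diagram of its tensor
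powers. Section 4 proves Theorem \ref{graphs}. It uses the broken circuit
model of Chandler and Sazdanovi\'c \cite{CS}, who proposed that model as a way
to extend the noncommutative construction of Baranovsky and Zubkov \cite{BZ}
from trees to all graphs.

\section{Weights}

\subsection{Weights and diagonal arrangements.}

In this section all chains and homology groups have coefficients in $k$.

\begin{deff}
A \textit{weight} is a functor $W$ from nonempty finite sets to
$\Z$-graded chain complexes over $k$. Order the vertices of $X$ and view it
as a simplicial set. We denote by $W(X)$ the direct sum total complex of the
simplicial object $q\mapsto W(X_q)$, and put
$p_X(W)=\sum_j \dim H_j(W(X))\,t^j$.
\end{deff}

\noindent
This is the construction behind higher Hochschild homology \cite{Pi}. The
functor $W\mapsto W(X)$ is exact, commutes with filtered colimits and preserves
quasi-isomorphisms. By the Eilenberg--Zilber theorem it takes objectwise
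tensor products to tensor products, up to quasi-isomorphism.

The weights $P_n(T)=k[T^n]$ are projective generators by the Yoneda lemma,
and $P_n(X)=C_*(X^n)$. A weight is \textit{finite} if it is a bounded complex
of finite sums of the $P_n$. Every weight has a semifree resolution, which is
a filtered union of finite weights.

For an upward closed $U\subset\Pi_n$, let $W_U(T)$ be the quotient of $P_n(T)$
by the span of all $x$ with $\ker x\in U$. Then $W_U(X)=C_*(X^n,Z_U)$, so
condition (a) reads
\begin{equation}\label{hyp}
p_X(W_U)=p_{X'}(W_U)\quad\text{for all }U.
\end{equation}
For a graph $G$, the space $W_G(T)$ has the proper colorings of $G$ by $T$ as
a basis.

\begin{lemma}\label{conn}
Let $X$ be connected and let $G$ have $n$ vertices.
\begin{enumerate}
\item[(i)] If $G$ is connected, then $H_j(W_G(X))=0$ for $j<n-1$.
\item[(ii)] If $\widetilde H_*(X)\ne0$, then $p_X(W_G)\ne0$.
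\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use induction on the number of edges and the exact sequence
$$
0\to W_{G/\alpha}\to W_{G\setminus\alpha}\to W_G\to0,
$$
where multiple edges of $G/\alpha$ are merged. If $\alpha$ lies on a cycle,
the two smaller graphs are connected and (i) follows. If $G$ is a tree, let
$\alpha$ end in a leaf. Then $W_{G\setminus\alpha}=W_{G/\alpha}\otimes P_1$
and the augmentation $P_1\to k$ splits the sequence. Hence
$H_*(W_G(X))=H_*(W_{G/\alpha}(X))\otimes\widetilde H_*(X)$, which again gives
(i).

For (ii), let $d\ge1$ be the top degree of $H_*(X)$. The exact sequence shows
inductively that $H_j(W_G(X))=0$ for $j>dn$ and that $H_{dn}(X^n)$ injects
into $H_{dn}(W_G(X))$.
\end{proof}

\noindent
For the rest of Section 2 we assume that $X$ and $X'$ are connected, that
they satisfy (\ref{hyp}), and that $\widetilde H_*(X)\ne0$.

\subsection{Families of simplicial complexes.}

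A functor $L$ from the poset $\Pi_b$ to chain complexes defines a weight
$$
L^\sharp(T)=\bigoplus_{x\in T^b}L(\ker x).
$$
The weights $W_U$ arise from functors with values $k$ and $0$ only. The next
proposition shows that, with enough auxiliary points, they can imitate far
more general functors.

\begin{prop}\label{gadget}
Let $\Lambda_\pi$, $\pi\in\Pi_b$, be nonempty subcomplexes of a finite
simplicial complex, with $\Lambda_\pi\subset\Lambda_\rho$ for $\pi\le\rho$.
If $L(\pi)=C_*(\Lambda_\pi)$, then $p_X(L^\sharp)=p_{X'}(L^\sharp)$.
\end{prop}

\begin{proof}
Add a common isolated vertex to all $\Lambda_\pi$. After this change $L$ is
quasi-isomorphic to $\pi\mapsto\widetilde C_*(\Lambda_\pi)$, the augmented
chain complex. Let $[N]$ be the set of all vertices, so $N\ge2$. We regard
$\Lambda_\pi$ as a family of subsets of $[N]$ which includes $\emptyset$.

Fix $c\ge1$ and consider tuples $y=(y_1,\ldots,y_N)$ with $y_v\in T^c$. Call
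$y$ \textit{separated} if the sets $\im y_v\subset T$ are pairwise disjoint,
and put
$$
s(y)=\{v\in[N]\mid y_v\text{ is not constant}\}.
$$
A pair $(x,y)\in T^b\times T^{cN}$ is \textit{admissible} if $y$ is separated
and $s(y)\notin\Lambda_{\ker x}$. This depends only on the partition
$\ker(x,y)$. When that partition becomes coarser, a nonseparated $y$ stays
nonseparated, $s(y)$ shrinks and $\Lambda_{\ker x}$ grows. So the inadmissible
partitions form an upward closed subset $U\subset\Pi_{b+cN}$. We claim that
\begin{equation}\label{congr}
p_X(W_U)\equiv t^2\,p_X(W_{K_N})\,p_X(L^\sharp)\pmod{t^c}.
\end{equation}

Let $\Omega$ be the quotient of $P_{cN}$ with basis the separated tuples. For
$\sigma\subset[N]$ let $\Omega_\sigma\subset\Omega$ be the subfunctor spanned by
those with $s(y)\subset\sigma$. It is the weight of the complete $N$-partite
graph whose part number $v$ has $c$ vertices for $v\in\sigma$ and one vertex
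for $v\notin\sigma$. Thus $\Omega_\emptyset=W_{K_N}$, and by Lemma
\ref{conn}(i)
\begin{equation}\label{vanish}
H_j(\Omega_\sigma(X))=0\quad\text{for }\sigma\ne\emptyset,\ j<c .
\end{equation}
Define a weight $B$ by
$$
B_q(T)=\bigoplus_{x\in T^b}\
\bigoplus_{\sigma_0\subsetneq\ldots\subsetneq\sigma_q\in\Lambda_{\ker x}}
\Omega_{\sigma_0}(T),
$$
with the alternating sum of deletions as differential. The part of $B(T)$
belonging to a basis element $(x,y)$ is the chain complex of the poset
$\{\sigma\in\Lambda_{\ker x}\mid\sigma\supset s(y)\}$. This poset is empty if
$(x,y)$ is admissible, and has a least element otherwise. Therefore
$$
\ldots\to B_1\to B_0\to P_b\otimes\Omega\to W_U\to0
$$
is exact. By (\ref{vanish}) for $\sigma=[N]$ we obtain
$H_j(W_U(X))\simeq H_{j-1}(B(X))$ for $j<c$.

The chains with $\sigma_0\ne\emptyset$ span a subcomplex $B^+$. Each of its
terms is a sum of functors $I\otimes\Omega_\sigma$, with $I$ a subfunctor of
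$P_b$ and $\sigma\ne\emptyset$. Hence $B^+(X)$ has no homology in degrees
below $c$. The remaining chains
$\emptyset\subsetneq\sigma_1\subsetneq\ldots\subsetneq\sigma_q$ are the
$(q-1)$-simplices of the barycentric subdivision of $\Lambda_{\ker x}$,
including the empty one. So $B/B^+$ is quasi-isomorphic to
$\Omega_\emptyset\otimes L^\sharp$ shifted up by one. This proves
(\ref{congr}).

The same congruence holds for $X'$, with the same $U$. Since $c$ is arbitrary,
(\ref{hyp}) gives
$p_X(W_{K_N})\,p_X(L^\sharp)=p_X(W_{K_N})\,p_{X'}(L^\sharp)$ in $\Z[[t]]$.
The common factor is nonzero by Lemma \ref{conn}(ii).
\end{proof}

\subsection{Ranks of natural maps.}

A general weight involves permutations and projections of coordinates, which
the poset $\Pi_b$ lacks. The following lemma recovers them in a range of
degrees. It is a finite counterpart of the contractibility of the Ran space
\cite{BD}. For a weight $W$ put
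$$
W^{(b)}(T)=\bigoplus_{x\in T^b}W(\im x).
$$
This is $L^\sharp$ for $L(\pi)=W([b]/\pi)$. The inclusions $\im x\subset T$
give a morphism $W^{(b)}\to P_b\otimes W$.

\begin{lemma}\label{ran}
If $W$ lies in nonnegative degrees, the map $W^{(b)}(X)\to(P_b\otimes W)(X)$
is an isomorphism on $H_j$ for $j\le b-2$.
\end{lemma}

\begin{proof}
We show that the cone has no homology below degree $b$. The cone is an exact
functor of $W$ and commutes with direct sums, so a projective resolution
reduces us to $W=P_n$. In that case the morphism is injective. Its cokernel
$Q$ has as a basis the pairs $(x,z)\in T^b\times T^n$ with $z_i\notin\im x$ for
at least one $i$.

For nonempty $I\subset[n]$, let $Q^I$ be the quotient of $Q$ with basis the
pairs such that $z_i\notin\im x$ for all $i\in I$. The sequence
$$
0\to Q\to\bigoplus_{|I|=1}Q^I\to\bigoplus_{|I|=2}Q^I\to\ldots\to Q^{[n]}\to0
$$
is exact, since for each $(x,z)$ it is the augmented cochain complex of a
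simplex. Now $Q^I$ is the weight of the complete bipartite graph $K_{b,|I|}$
together with some isolated vertices. By Lemma \ref{conn}(i), $Q^I(X)$ has no
homology below degree $b+|I|-1$. Hence $Q(X)$ has none below degree $b$.
\end{proof}

\begin{prop}\label{ranks}
For every morphism of weights $W\to W'$ and every $j$, the maps
$H_j(W(X))\to H_j(W'(X))$ and $H_j(W(X'))\to H_j(W'(X'))$ have the same rank
in $\{0,1,\ldots,\infty\}$.
\end{prop}

\begin{proof}
We first prove $p_X(W)=p_{X'}(W)$ for a finite weight $W$, which we may shift
into degrees $\ge2$. If $k=\F_p$, put $W_0=W$. If $k=\Q$, rescale the
differentials so that $W=W_0\otimes\Q$ for a complex $W_0$ of sums of functors
$\Z[T^n]$. Let $\Phi(T)$ be the simplicial abelian group attached to $W_0(T)$
by the Dold--Kan correspondence, and consider the weight $V(T)=C_*(\Phi(T))$.

Each $\Phi(T)$ is simply connected with finitely generated homotopy groups.
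Given $b$ and $r$, we can therefore find a family $\Lambda_\pi$ as in
Proposition \ref{gadget} and compatible $r$-connected maps
$\Lambda_\pi\to\Phi([b]/\pi)$. Indeed, go through $\Pi_b$ in increasing order,
and form $\Lambda_\pi$ by attaching finitely many cells to the union of the
$\Lambda_\rho$ with $\rho<\pi$. Simplicial approximation lets us take all these
complexes simplicial. The homology of $L^\sharp(X)$ then agrees with that of
$V^{(b)}(X)$ below degree $r$, and likewise for $X'$. As $r$ is arbitrary,
$p_X(V^{(b)})=p_{X'}(V^{(b)})$. By Lemma \ref{ran},
$$
p_X(P_1)^b\,p_X(V)\equiv p_{X'}(P_1)^b\,p_{X'}(V)\pmod{t^{b-1}} .
$$
The series $p_X(P_1)=p_{X'}(P_1)$ has constant term $1$, and $b$ is arbitrary.
Hence $p_X(V)=p_{X'}(V)$.

The complex $V(X)$ computes the homology of the diagonal of
$q\mapsto\Phi(X_q)$. This diagonal is a simplicial abelian group with
homotopy groups $H_j(W_0(X))$, and so it is a product of Eilenberg--MacLane
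spaces. Thus $p_X(V)=\prod_j\kappa_j^{h_j}$, where $h_j=\dim H_j(W(X))$ and
$\kappa_j=1+t^j+\ldots$ is the Poincar\'e series of $K(k,j)$ over $k$. Such a
product determines its exponents, so $p_X(W)=p_{X'}(W)$.

Next take a morphism of finite weights, with cone $W''$. Its ranks $r_j$ on
$X$ vanish for $j\ll0$ and satisfy
$$
r_j+r_{j-1}=\dim H_j(W'(X))+\dim H_{j-1}(W(X))-\dim H_j(W''(X)).
$$
They are therefore the same for $X'$.

Finally, replace an arbitrary morphism by an inclusion $W\subset W'$ of
semifree weights. Homology commutes with filtered unions, so its rank on $X$ is
$$
\sup_F\ \min_{F'}\ \operatorname{rank}\big(H_j(F(X))\to H_j(F'(X))\big),
$$
where $F\subset W$ and $F'\subset W'$ run over finite weights with
$F\subset F'$. This expression does not change when $X$ is replaced by $X'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The implication (b) $\Rightarrow$ (a) is known \cite{Pe}. The $E_\infty$-algebra
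$C^*(X)$ determines the diagram
$T\mapsto C^*(X)^{\otimes T}\simeq C^*(X^T)$, the space $Z_U$ is the homotopy
colimit of its diagonals, and dimensions are unchanged by field extension.

Assume (a). Taking $n=1$ and $U=\emptyset$, we see that $X$ and $X'$ have the
same Betti numbers. If $\widetilde H_*(X;k)=0$, both algebras in (b) are
quasi-isomorphic to the ground field. Otherwise Proposition \ref{ranks}
applies.

\subsection{Characteristic $p$.}\label{charp}

A space is \textit{$p$-finite} if it has finitely many components, and each of
them has finitely many nontrivial homotopy groups, all finite $p$-groups. We
use two known facts.

First, $C^*(-;\F_p)$ takes homotopy pullbacks of $p$-finite spaces to homotopy
pushouts of $E_\infty$-algebras; see \cite{Dw} and Section 2.4 of \cite{Lu}.
So for $p$-finite $Y$, the algebra $C^*(\Map(X,Y))$ is the homotopy colimit
over $X$ of the constant diagram $C^*(Y)$. Realizations of simplicial algebras
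are computed on underlying complexes. Hence the weight $W_Y(T)=C^*(Y^T)$, placed
in nonpositive degrees, satisfies
\begin{equation}\label{mapping}
W_Y(X)\simeq C^*(\Map(X,Y)),
\end{equation}
naturally in $Y$. In particular $H_0(W_Y(X))$ is the space of functions on the
finite set $[X,Y]$ of homotopy classes.

Second, there is a tower of fibrations of connected $p$-finite spaces $Y_i$,
with compatible maps $f_i:X\to Y_i$, such that
$\varinjlim H^*(Y_i)\simeq H^*(X)$. One takes for $Y_i$ the $i$-th Postnikov
section of the $i$-th stage of the Bousfield--Kan tower; see Chapter III,
Section 6 of \cite{BK}. Its homotopy limit is the $p$-completion of $X$.

\begin{lemma}\label{count}
Let $Y$ be connected and $p$-finite. For every $f:X\to Y$ there is a map
$f':X'\to Y$ such that $f^*$ and $f'^*$ have the same kernel in $H^*(Y)$.
\end{lemma}

\begin{proof}
Choose $d\ge\dim X,\dim X'$. Only the degrees $1,\ldots,d$ matter. Let $V$ be
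a graded subspace of the finite space $\bigoplus_{j=1}^dH^j(Y)$. A homogeneous
basis of $V$ gives a map from $Y$ to a product of Eilenberg--MacLane spaces,
and its homotopy fiber $Y_V$ is $p$-finite. The image of $[X,Y_V]\to[X,Y]$
consists of the maps that kill $V$. By (\ref{mapping}), their number is the
rank of
$$
H_0(W_Y(X))\to H_0(W_{Y_V}(X)).
$$
By Proposition \ref{ranks} this number is the same for $X'$. M\"obius inversion
in the finite lattice of graded subspaces shows that the number of maps with
kernel exactly $V$ in these degrees is also the same.
\end{proof}

\noindent
Let $S_i\subset[X',Y_i]$ consist of the maps with the same kernel as $f_i$.
These sets are finite and nonempty, and the tower maps $S_{i+1}$ into $S_i$.
So their inverse limit is nonempty, and homotopy lifting gives strictly
compatible maps $f'_i:X'\to Y_i$ with classes in $S_i$. We obtain morphisms of
$E_\infty$-algebras
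$$
C^*(X)\longleftarrow\varinjlim C^*(Y_i)\longrightarrow C^*(X').
$$
The left one is a quasi-isomorphism. The right one has the same kernel on
cohomology, so it is injective there. It is bijective because the Betti
numbers agree. This proves (b).

\subsection{Characteristic zero.}

Here commutative DG algebras are cohomologically graded and may be unbounded.
Let $\cA$ be a Sullivan model of $X$ of countable dimension, and let
$\cB=A_{PL}(X')$. Put $H=H^*(X;\Q)$, and identify $H^*(X';\Q)$ with $H$ as a
graded vector space in any way.

Consider the weight $W(T)=\cA^{\otimes T}$. With the shuffle product,
$\cR=W(X')$ is a commutative DG algebra. It is the homotopy colimit over $X'$
of the constant diagram $\cA$, see \cite{GTZ}. As $X'$ is finite, this means
that morphisms $\cR\to\cD$ in the homotopy category correspond to morphisms
$\cA\to\cD\otimes\cB$. Represent the universal one by a homomorphism
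$\varphi:\cA\to\cR\otimes\cB$. On cohomology it gives a matrix
$$
F:H\to H^*(\cR)\otimes H
$$
with entries in the graded commutative ring $H^*(\cR)$. We will specialize
$\varphi$ to a homomorphism preserving degrees modulo $2$, and then correct the
grading.

The matrix $F$ acts on $H^{\otimes n}$ and commutes with permutations, taken
with Koszul signs. So it acts on each Schur functor
$S(H)\subset H^{\otimes n}$. If $S(H)\ne0$ and $m$ is its lowest degree, the
block of $F$ from $S(H)^m$ to $S(H)^m$ has entries in $H^0(\cR)$. Denote the
determinant of this block by $\delta_S$.

\begin{lemma}\label{minors}
Every finite product of the elements $\delta_S$, with repetitions allowed, is
nonzero in $H^0(\cR)$.
\end{lemma}

\begin{proof}
Let $\xi\in H^{\otimes n}$ be nonzero and homogeneous of degree $e$. A cocycle
in $W([n])$ representing $\xi$ defines a morphism from a shift of $P_n$ to
$W$. The induced map $H_e(X'^n)\to H^0(\cR)$ is
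$\eta\mapsto\langle F^{\otimes n}\xi,\eta\rangle$. If we use $X$ in place of
$X'$, the model $\cA\to A_{PL}(X)$ gives an augmentation of $W(X)$ which sends
$F$ to the identity, so the induced map is nonzero. By Proposition
\ref{ranks} it is nonzero for $X'$ as well. Thus $F^{\otimes n}\xi$ has a
nonzero component in $H^0(\cR)\otimes(H^{\otimes n})^e$.

For a basis $\xi_1,\ldots,\xi_r$ of $S(H)^m$ put
$$
\xi_S=\sum_\sigma\operatorname{sgn}(\sigma)\,
\xi_{\sigma(1)}\otimes\ldots\otimes\xi_{\sigma(r)} .
$$
Take for $\xi$ a tensor product of such elements. Each $\xi_i$ has the lowest
degree in its Schur functor, so $F$ cannot lower the degree of any factor. A
term of the same total degree must then preserve the degree of every factor.
The component found above is therefore $\xi$ times the product of the
corresponding $\delta_S$.
\end{proof}

\begin{lemma}\label{point}
There is a homomorphism of differential algebras $g:\cA\to\cB\otimes\C$ which
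preserves degrees modulo $2$, such that for every $j$ the block of $H(g)$ from
$\bigoplus_{i\ge0}H^{j-2i}\otimes\C$ to itself is invertible.
\end{lemma}

\begin{proof}
Let $a=\dim H^{ev}$ and $b=\dim H^{odd}$. Adjoin to the rectangular Young
diagram with $a$ rows and $b$ columns either a column of length $r\le a$ or a
row of length $r\le b$. By the factorization theorem of Berele and Regev
\cite{BR}, the corresponding Schur functors satisfy
\begin{equation}\label{hook}
S(H)\simeq\textstyle\bigwedge^rH^{ev}\otimes N,\qquad\text{resp.}\qquad
S(H)\simeq\bigwedge^rH^{odd}\otimes N,
\end{equation}
as representations of $GL(H^{ev})\times GL(H^{odd})$. Here the exterior powers
are the ordinary ones, and $N\ne0$ is the Schur functor of the rectangle.
These isomorphisms respect the grading, which comes from a one-parameter
subgroup. By density they also commute with noninvertible matrices that
preserve parity. Let $\delta\in\cR^0$ be a cocycle representing the product of
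the $\delta_S$ over this finite list of diagrams.

Let $J\subset\cR$ be the ideal generated by the elements of odd degree and
their differentials. It contains all coboundaries. Any element of the ideal
generated by the odd elements alone is nilpotent. So if $\delta^l\in J$, the
Leibniz rule gives $\delta^l=d\theta+\nu$ with $\nu$ nilpotent. Then the class
of $\delta$ is nilpotent, contrary to Lemma \ref{minors}. Hence some prime
ideal of the countable commutative $\Q$-algebra $\cR/J$ avoids $\delta$. Its
residue field embeds in $\C$, which gives a ring homomorphism
$\varepsilon:\cR/J\to\C$ with $\varepsilon(\delta)\ne0$.

Put $g=(\varepsilon\otimes1)\varphi$. For each $S$ in (\ref{hook}), the lowest
degree block of $H(g)=\varepsilon(F)$ on $S(H)$ is invertible. It is the tensor
product of the lowest degree blocks on the two factors. Choose the parity of
$j$ and $r=\dim\bigoplus_{i\ge0}H^{j-2i}$. The lowest degree block on the
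exterior power is then the determinant of the block in the statement.
\end{proof}

\noindent
It remains to correct the grading. We use the familiar device of gluing two
Rees algebras along opposite filtrations. Extend all scalars to $\C$ and let
$u$ be a variable of degree $2$. Define a $\C[u]$-linear homomorphism of DG
algebras
$$
\tilde g:\cA[u]\to\cB[u,u^{-1}],\qquad
\tilde g(a)=\sum_i g(a)_i\,u^{(\deg a-i)/2},
$$
where $g(a)_i$ is the component of degree $i$. Lemma \ref{point} says exactly
that $\tilde g$ induces an isomorphism
\begin{equation}\label{opposite}
H[u]\longrightarrow H[u,u^{-1}]\big/u^{-1}H[u^{-1}].
\end{equation}
Let $\cD$ be the homotopy fiber product of $\cA[u]$ and $\cB[u^{-1}]$ over
$\cB[u,u^{-1}]$. By (\ref{opposite}) and the Mayer--Vietoris sequence,
$$
H^*(\cD)=\{(\alpha,\beta)\in H[u]\oplus H[u^{-1}]\mid
\tilde g(\alpha)=\beta\}.
$$
By (\ref{opposite}), there is exactly one such pair with a prescribed constant
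term of $\beta$. Multiplying (\ref{opposite}) by $u$ gives the same statement
for the constant term of $\alpha$. So the maps $\cD\to\cA$ and $\cD\to\cB$,
obtained by setting $u=0$ and $u^{-1}=0$, are both quasi-isomorphisms. This
completes the proof of Theorem \ref{main}. $\square$

\subsection{Proof of Corollary \ref{manifolds}.}

Each of the conditions forces $\dim M=\dim M'$, so by (\ref{duality}) we may
work with the pairs $(M^n,Z_U)$. Part (ii) is then Theorem \ref{main}.

If the mod $p$ Betti numbers agree, Section \ref{charp} gives a map from $M'$
to the homotopy limit of the $Y_i$, which is the $p$-completion of $M$. Since
$M$ is simply connected, this completion has the mod $p$ cohomology of $M$.
The map is therefore a mod $p$ homology equivalence, and it identifies the two
completions. Conversely, by the K\"unneth formula and Mayer--Vietoris
induction, a mod $p$ homology equivalence of simplicial sets induces
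isomorphisms on $H^*(X^n,Z_U;\Z/p^r)$ for all $r$. This proves (i).

The groups with coefficients $\Z/p^r$, for all $p$ and $r$, determine finitely
generated integral cohomology. This gives the equivalence in (iii). Finiteness
is Wilkerson's theorem \cite{Wi}: only finitely many homotopy types of simply
connected finite complexes have given $p$-completions at all primes. $\square$

\section{Graph configuration spaces}

\subsection{Broken circuits.}

Fix a graph $G$ with $n$ vertices and a total order on its edge set $E$. A
\textit{cube} is a functor $s\mapsto F_s$ from subsets of $E$ to cochain
complexes. Its total complex $\Tot F=\bigoplus_se_s\cdot F_s$ is filtered by
$|s|$. The cube $\cA^{\otimes l(s)}$ gives $C_{\cA}(G)$. Let
$Z_s\simeq X^{l(s)}$ be the intersection of the diagonals indexed by $s$. The
cube $C^*(Z_s;R)$ computes $H^*(X^n,Z_G;R)$ and defines the spectral sequence
of \cite{BS}.

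An edge $\alpha$ is \textit{active} for $s$ if its ends are joined by a path
of edges of $s$ smaller than $\alpha$. The sets with no active edge are
Whitney's sets without broken circuits. They are forests, and they are closed
under taking subsets. So they index a quotient complex $\Tot'F$ of $\Tot F$.
The next lemma is essentially in \cite{CS}. It applies to both cubes above.

\begin{lemma}\label{nbc}
Suppose that $F_s\to F_{s\cup\alpha}$ is an isomorphism whenever the ends of
$\alpha$ are connected in $s$. Then $\Tot F\to\Tot'F$ is a quasi-isomorphism,
and an isomorphism of spectral sequences from $E_2$ onwards.
\end{lemma}

\begin{proof}
The kernel is indexed by the sets which have an active edge. Enlarging $s$ can
only decrease its smallest active edge $\alpha(s)$, so we may filter the
kernel by $\alpha(s)$. Adding or removing $\alpha(s)$ does not change
$\alpha(s)$. Each graded piece is thus the cone of an isomorphism. The same
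argument for the cube $H^*(F_s)$ gives the claim about $E_2$.
\end{proof}

\subsection{Proof of Theorem \ref{graphs}.}

We use the model structure on DG algebras over $R$ whose fibrations are the
surjections \cite{Ja}. All algebras below are flat over $R$.

Let $\mu$ be a multiplication on $\cA$. The factors of
$(\cA\otimes\cA)^{\otimes E}$ are indexed by the half-edges of $G$. Multiplying
those at each vertex, in a fixed order and bracketing, defines a morphism
$\mu_G:(\cA\otimes\cA)^{\otimes E}\to\cA^{\otimes n}$ in the homotopy category.
At an isolated vertex we use the unit.

\begin{deff}
A \textit{presentation} of $(\cA,\mu)$ consists of homomorphisms
$$
m:\cP\to\cP',\qquad q:\cQ\to\cP^{\otimes E},\qquad\nu:\cQ\to\cS,
$$
with $q$ a quasi-isomorphism, and of isomorphisms $\cP\simeq\cA\otimes\cA$,
$\cP'\simeq\cA$, $\cS\simeq\cA^{\otimes n}$ in the homotopy category which turn
$m$ into $\mu$ and $\nu q^{-1}$ into $\mu_G$. Its cube is
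$$
F_s=\cS\otimes^L_{\cQ}
\big(\cP'^{\otimes s}\otimes\cP^{\otimes(E\setminus s)}\big),
$$
where the derived tensor product is given by the two-sided bar construction.
\end{deff}

\begin{lemma}\label{indep}
The cubes of any two presentations are joined by a chain of objectwise
quasi-isomorphisms.
\end{lemma}

\begin{proof}
A strictly commuting system of quasi-isomorphisms between presentations
induces a quasi-isomorphism of cubes, so it suffices to join the presentations.
Suppose that $\cD$ is cofibrant and that two homomorphisms $\cD\to\cS_1$,
$\cD\to\cS_2$ are identified by an isomorphism $\cS_1\simeq\cS_2$ in the
homotopy category. This isomorphism is then realized by a chain of
quasi-isomorphisms under $\cD$,
\begin{equation}\label{zigzag}
\cS_1\leftarrow\cS_1^c\to\cS_2\leftarrow\cS_2^I\to\cS_2,
\end{equation}
where $\cS_1^c$ is a cofibrant resolution and $\cS_2^I$ is a path object.

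First fix $m$ and its identification with $\mu$. Factoring
$\cQ\to\cP^{\otimes E}\times\cS$ as a trivial cofibration followed by a
surjection, we may assume that $q$ is surjective. A fixed cofibrant resolution
$\cD\to\cP^{\otimes E}$ then lifts to $\cQ$, so we may take $\cQ=\cD$. Now
(\ref{zigzag}) joins any two choices of $\nu$.

Next, the sources of two choices of $m$ receive quasi-isomorphisms from one
cofibrant algebra, compatible with their identifications with
$\cA\otimes\cA$. By (\ref{zigzag}) the two choices are joined by a chain of
quasi-isomorphisms of arrows. For each step $m_1\to m_2$ of the chain, a
presentation using $m_1$ maps to a presentation using $m_2$, obtained by
composing $q$ with $\cP_1^{\otimes E}\to\cP_2^{\otimes E}$.
\end{proof}

\noindent
Suppose that $\cA$ is commutative. Its product gives a presentation with
$\cP=\cA\otimes\cA$, $\cP'=\cA$, $q=\mathrm{id}$ and $\cS=\cA^{\otimes n}$.
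Passing to the ordinary tensor product gives a map of cubes
\begin{equation}\label{alg}
F_s\to\cA^{\otimes l(s)} .
\end{equation}
The complex $F_s$ is obtained from $\cA^{\otimes n}$ by applying
$-\otimes^L_{\cA\otimes\cA}\cA$ once for each edge of $s$. If $s$ is a forest,
each edge joins two different components. At each step the two copies of $\cA$
therefore act on different tensor factors, and the derived tensor product
agrees with the ordinary one. So (\ref{alg}) is a quasi-isomorphism for
forests.

Now let $\cA=C^*(X;R)$. Since the shuffle map is natural, associative and
commutative, we have a presentation with
$$
\cP=C^*(X^2),\quad\cP'=C^*(X),\quad\cQ=C^*((X^2)^E),\quad\cS=C^*(X^n).
$$
Here $\nu$ is induced by the map $X^n\to(X^2)^E$ which records the ends of all
edges. Let $D_s=X^s\times(X^2)^{E\setminus s}\subset(X^2)^E$; its preimage in
$X^n$ is $Z_s$. The shuffle map on one side, and restriction followed by cup
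product on the other, give maps of cubes
\begin{equation}\label{top}
F_s\xleftarrow{\ \sim\ }\cS\otimes^L_{\cQ}C^*(D_s)\longrightarrow C^*(Z_s).
\end{equation}
The right map is also a quasi-isomorphism for forests. Both of its terms are
flat over $R$ and commute with base change. It suffices to check the claim over
the fraction field and the residue fields, so assume that $R$ is a field. The
bar filtration gives a spectral sequence starting from
$\mathrm{Tor}^{H^*(\cQ)}(H^*(\cS),H^*(D_s))$. By the commutative case, applied
to $H^*(X)$, this is concentrated in $\mathrm{Tor}_0$ and equals
$H^*(X)^{\otimes l(s)}=H^*(Z_s)$.

Only forests occur in $\Tot'$. By Lemma \ref{nbc} and (\ref{top}), the filtered
complex $\Tot'F$ computes $H^*(X^n,Z_G;R)$ and the spectral sequence from
$E_2$ onwards. By Lemma \ref{indep} it depends only on the isomorphism class of
$(C^*(X;R),\mu)$. If that class contains a commutative algebra, we conclude by
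(\ref{alg}) and Lemma \ref{nbc}. $\square$

\subsection{Degeneration}

To prove Corollary \ref{degeneration}, it is enough to show that
$(C^*(X;\Z),\mu)$ is isomorphic to $A$ with its own product. This property
passes to products of spaces, so let $A=\Z[x]/(x^{m+1})$ with $d=\deg x\ge2$.
For projective spaces such statements appear in the study of free loop spaces,
cf. \cite{Me}. We give the short argument.

We use obstruction theory for $A_\infty$-algebras, cf. \cite{Ka}. The
obstructions to formality lie in the Hochschild groups $HH^{j,2-j}(A,A)$ with
$j\ge3$, where $j$ is the number of arguments and the second index is the
internal degree. Once formality is known, $\mu$ is represented by an
$A_\infty$-morphism $A\otimes A\to A$ whose first component is the product.
The obstructions to removing its higher components by a homotopy lie in
$HH^{j,1-j}(A\otimes A,A)$ with $j\ge2$.

Put $e=(m+1)d$. The periodic bimodule resolution of $A$ has one generator in
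each homological degree $j=2i+\epsilon$, $\epsilon\in\{0,1\}$, of internal
degree $ie+\epsilon d$. A cochain of bidegree $(j,2-j)$ sends it to degree
$i(e-2)+\epsilon(d-1)+2$. For $j\ge3$ we have $i\ge1$, and this exceeds the top
degree $md$ of $A$.

The tensor square of the resolution has generators of the same form with
$\epsilon\in\{0,1,2\}$. A cochain of bidegree $(j,1-j)$ sends them to degree
$i(e-2)+\epsilon(d-1)+1$. If $i\ge1$, this is at least $e-1>md$. If $i=0$ and
$j\ge2$, it equals $2d-1$, which is not a multiple of $d$.

All the obstruction groups vanish, so Theorem \ref{graphs} applies with
$\cA=A$. Since $A$ has no differential, the spectral sequence of $C_A(G)$
stops at $E_2$. $\square$

\end{document}
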